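\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sq}{sq}
\newcommand{\sTor}{\mathscr{T}\!or}
\newcommand{\sExt}{\mathscr{E}\!xt}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fP}{\mathfrak{P}}
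\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\gb}[2]{\langle #1,#2\rangle}

\title{Gerstenhaber and Batalin--Vilkovisky structures\\ on singular coisotropic intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y,Z$ be coisotropic closed subschemes of a Poisson scheme $X$. We construct a canonical Gerstenhaber bracket on $\sTor^{\oo_X}_\bullet(\oo_Y,\oo_Z)$, with no assumption on singularities, characteristic or finiteness, and we prove that any choice of first order deformations gives an operator generating it. For smooth varieties in characteristic zero this is a theorem of Baranovsky and Ginzburg.

For singular subschemes the deformations need not exist, even locally. When $2$ is invertible, we show that they exist locally for Gorenstein embeddings and give a canonical global operator on a square root twist of the Tor-sheaf. This operator squares to zero for local complete intersections in a smooth variety. Examples show that in general the bracket has no generator, and that in the Gorenstein case it may have no generator of square zero.
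\end{abstract}

\section{Introduction}

\subsection{Main results}

Let $X$ be a scheme with a Poisson bracket $\{-,-\}$ on $\oo_X$, that is, an alternating biadditive operation satisfying the Leibniz and Jacobi identities. No ground field is fixed. A closed subscheme is \emph{coisotropic} if its ideal is closed under the bracket. Such subschemes are very often singular. For instance, the square of any ideal is coisotropic, and so is any Frobenius power in characteristic $p$.

A \emph{Gerstenhaber algebra} is a graded commutative ring $G$ with a biadditive operation $\gb--$ of degree $-1$ such that
\begin{equation}\label{gerst}
\begin{aligned}
\gb xy&=(-1)^{|x||y|}\gb yx,\\
\gb x{yz}&=\gb xy z+(-1)^{(|x|-1)|y|}y\gb xz,\\
\gb x{\gb yz}&=(-1)^{|x|-1}\gb{\gb xy}z+(-1)^{(|x|-1)(|y|-1)}\gb y{\gb xz}.
\end{aligned}
\end{equation}
Square brackets are reserved for graded commutators. We say that an additive operator $\delta$ of degree $-1$ on a graded $G$-module \emph{generates the bracket} if
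\begin{equation}\label{gen}
[[\delta,x],y]=\gb xy\qquad\text{for all }x,y\in G,
\end{equation}
as operators on that module. On $G$ itself, with $\delta(1)=0$, this means that
\[
\gb xy=\delta(xy)-\delta(x)y-(-1)^{|x|}x\,\delta(y).
\]
If moreover $\delta^2=0$, one speaks of a \emph{Batalin--Vilkovisky (BV)} module, resp.\ algebra.

\begin{thm}\label{A}
Let $Y,Z$ be arbitrary coisotropic closed subschemes of an arbitrary Poisson scheme $X$. Then $\oo_Y\ot^L_{\oo_X}\oo_Z$ is canonically a Gerstenhaber algebra in the derived category of sheaves of abelian groups on $X$.

In particular, the sheaf $\sTor^{\oo_X}_\bullet(\oo_Y,\oo_Z)$ and the hyper-Tor ring $\mathbb H^{-\bullet}(X,\oo_Y\ot^L_{\oo_X}\oo_Z)$ are Gerstenhaber algebras. The bracket on the Tor-sheaf is functorial for Poisson morphisms of triples $(X,Y,Z)$.
\end{thm}

Consider next a ring with a central element $\ep$ such that $\ep^{n+1}=0$. A module $\cM$ is called \emph{flat}, or an $n$-th order \emph{deformation} of $\cM/\ep\cM$, if $\ep^i:\cM/\ep\cM\to\ep^i\cM/\ep^{i+1}\cM$ is bijective for all $i\le n$. A deformation of $\oo_X$ is a sheaf $\cA$ of such rings, flat in this sense, with $\cA/\ep\cA=\oo_X$ and with commutator $\ep\{-,-\}$ modulo $\ep^2$. It need not be split; one may even have $\ep=p$. Deformations are of first order unless we say otherwise.

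Let $M$ be an $\oo_Y$-module and $N$ an $\oo_Z$-module. The sheaves $\sTor^{\oo_X}_\bullet(M,N)$ and $\sExt^{-\bullet}_{\oo_X}(M,N)$ are modules over the algebra of Theorem \ref{A}. Deformations of $M$ and $N$ give operators $\delta$ and $\delta'$ on them, see \S\ref{constr}.

\begin{thm}\label{B}
Let $X,Y,Z$ be as in Theorem \ref{A}, let $\cA$ be a deformation of $\oo_X$, and let $\cM$ be a deformation of $M$ to a right $\cA$-module.

{\sf (i)} For every deformation $\cN$ of $N$ to a left $\cA$-module, the operator $\delta$ on $\sTor^{\oo_X}_\bullet(M,N)$ generates the bracket of Theorem \ref{A}.

{\sf (ii)} Suppose that $\cA$ is locally extended to second order. Then on stalks
\[
\delta^2=o(\cM)\ot1+1\ot o(\cN),
\]
where $o(\cM)\in\Ext^2(M,M)$ and $o(\cN)\in\Ext^2(N,N)$ are the obstructions to extending the two modules. In particular, $\delta^2=0$ if both modules extend locally.

{\sf (iii)} Suppose that $X$ is locally Noetherian and $M$ is coherent. For every deformation $\cN'$ of $N$ to a right $\cA$-module, the operator $\delta'$ on $\sExt^{-\bullet}_{\oo_X}(M,N)$ generates the same bracket. It squares to zero if the triple $(\cA,\cM,\cN')$ locally extends to second order.
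\end{thm}

It remains to ask when deformations exist. If $2$ is invertible, $\oo_X$ has the \emph{standard} deformation $f*g=fg+\frac\ep2\{f,g\}$. We say that the standard deformation is \emph{extendable} if, on small affine open sets, a biadditive term $\ep^2\gamma(f,g)$ can be added so that the product is associative modulo $\ep^3$.

We call the embedding $Y\subset X$ \emph{Gorenstein} if locally the sheaves $\sExt^i_{\oo_X}(\oo_Y,\oo_X)$ vanish for all but one $i$, and the remaining one, $\omega_{Y/X}$, is a line bundle on $Y$. This holds whenever $X$ and $Y$ are Gorenstein schemes. It also holds for every regular embedding, and then $\omega_{Y/X}$ is the determinant of the normal bundle. We write $\mathcal T^2_{Y/X}$ for the Lichtenbaum--Schlessinger sheaf $T^2(\oo_Y/\oo_X,\oo_Y)$, whose definition is recalled in \S\ref{selfdual}.

\begin{thm}\label{C}
Let $X$ be a locally Noetherian Poisson scheme over $\Z[\frac12]$, and let $Y,Z\subset X$ be coisotropic Gorenstein embeddings. Let $\cL$ be a line bundle on $Y\cap Z$ with an isomorphism $\cL^{\ot2}\cong(\omega_{Y/X}\ot\omega_{Z/X})|_{Y\cap Z}$.

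{\sf (i)} The sheaves $\oo_Y$ and $\oo_Z$ deform locally over the standard deformation of $\oo_X$. The sheaf $\sTor^{\oo_X}_\bullet(\oo_Y,\oo_Z)\ot\cL$ carries a canonical, globally defined operator $\Delta$ generating the bracket.

{\sf (ii)} If the standard deformation is extendable and $\mathcal T^2_{Y/X}=\mathcal T^2_{Z/X}=0$, then $\Delta^2=0$.
\end{thm}

\begin{cor}\label{D}
Let $Y,Z$ be coisotropic local complete intersections, possibly nonreduced, in a smooth Poisson variety over a field of characteristic $\ne2$. Then the Gerstenhaber algebra $\sTor^{\oo_X}_\bullet(\oo_Y,\oo_Z)$ is locally a BV algebra, and its twist by any $\cL$ as above is canonically a BV module.
\end{cor}

One might hope that the Tor-sheaf is always locally a BV algebra, as it is in the smooth case. This is false, and it can fail at either step. For a union of two Lagrangian planes in $\mathbb A^4$ the bracket has no local generator at all (\S\ref{ex1}). For two smooth subvarieties of a quadric cone, generators exist but none squares to zero (\S\ref{ex2}). So neither the Gorenstein condition nor the condition on $\mathcal T^2$ can be removed from Theorem \ref{C}. We do not know whether the second one is needed when $X$ is smooth.

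\medskip
Our starting point is the paper \cite{BG} of Baranovsky and Ginzburg, which followed the work of Behrend and Fantechi \cite{BF} on Lagrangian intersections. In \cite{BG} the varieties $X,Y,Z$ are smooth of characteristic zero, $M=\oo_Y$, $N=\oo_Z$, the deformations extend locally to second order, and for the module structure $\cN'$ is the transpose of $\cN$. The bracket is defined there by means of local operators $\delta$, so it agrees with ours by Theorem \ref{B}(i). The example of \S\ref{ex1} shows that this method cannot reach Theorem \ref{A}. One assertion of \cite{BG} has no counterpart above, namely that a certain pairing of Tor with Ext is independent of the deformations. We explain in \S\ref{ex3} why it cannot hold as stated.

In characteristic zero, Safronov \cite{Sa} and Melani and Safronov \cite{MS} proved that an intersection of derived coisotropic structures is $(-1)$-shifted Poisson, and \cite{MS} identifies such structures with classical ones for smooth subschemes. Where that theory applies, it provides higher homotopies, which we do not construct. We expect that the characteristic zero case of Theorem \ref{A} could also be deduced from it. It does not cover positive or mixed characteristic, and it does not treat the operators $\delta$.

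First order deformations of line bundles on smooth coisotropic subvarieties are studied in \cite{BGP}. Some singular Lagrangian subvarieties are quantized, by extension from the smooth locus, in \cite[Remark 1.1.5]{BGKP} and \cite{MD}. The idea of using self-duality to remove obstructions is taken from Pridham \cite{Pr1,Pr2}, who works with nondegenerate structures in characteristic zero. For smooth Lagrangians, $\cL$ is an orientation of the intersection, cf.\ \cite{Bu}.

\subsection{Construction of the operators and of the bracket}\label{constr}

The operator $\delta$ is defined as in \cite{BG}. Flatness gives $\cM\ot^L_\cA\oo_X=M$, so $\sTor^\cA_\bullet(\cM,N)=\sTor^{\oo_X}_\bullet(M,N)$. The connecting map of the sequence $0\to N\to\cN\to N\to0$ is then an operator
\[
\delta:\ \sTor^{\oo_X}_i(M,N)\to\sTor^{\oo_X}_{i-1}(M,N).
\]
In the same way, $\sExt_\cA(\cM,-)$ and $\cN'$ give $\delta':\sExt^i_{\oo_X}(M,N)\to\sExt^{i+1}_{\oo_X}(M,N)$. Its sign is fixed in \S\ref{lift}.

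The bracket is constructed without deformations. We attach to $Y$ its Batalin--Fradkin--Vilkovisky (BFV) algebra, a dg Poisson algebra. In characteristic zero it is due in this generality to Stasheff \cite{St}, see also \cite{ML}; we give a version over $\Z$. The main observation is that $\oo_Y\ot^L\oo_Z$ is the quotient of this algebra by a coisotropic dg ideal determined by $Z$. Any such quotient carries a derived bracket in the sense of \cite{KS}.

\subsection*{Notation}

Gradings are homological, and tensor products of maps obey the Koszul sign rule. A \emph{chain map of degree $r$} is a cycle of degree $r$ in the Hom complex, and $\simeq$ denotes chain homotopy. A tilde denotes a lift to a first order deformation.

\section{An algebraic construction of the bracket}\label{sec2}

\subsection{Algebraic setup}\label{setup}

In Sections \ref{sec2} and \ref{sec3} we fix a Poisson ring $A$ and coisotropic ideals $I,J$. Put $B=A/I$ and $C=A/J$.

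Let $R\to B$ be a Tate resolution \cite{Ta}. Thus $R=A\ot_\Z\Gamma$, where $\Gamma$ is generated by variables $x_\alpha$ of positive degree, possibly infinitely many. The odd variables are exterior and the even ones have divided powers. The differential is $d=\sum f_\alpha\partial^\alpha$, where $f_\alpha=dx_\alpha$ and $\partial^\alpha=\partial/\partial x_\alpha$. Any dg algebra of this form with $dR_1\subset I$ can be enlarged to a Tate resolution of $B$ by adjoining variables. We have $\Tor^A_\bullet(B,C)=H_\bullet(R/JR)$ as rings. The complex $\bar R=R/A$ consists of free modules in degrees $\ge1$.

The following fact is proved by the usual induction on the degree.

\begin{lemma}\label{null}
Let $P$ be a complex of projective modules concentrated in degrees $>n$, and let $E$ be a complex with $H_i(E)=0$ for $i>0$. Then every chain map $P\to E$ of degree $-n$ is null-homotopic.\qed
\end{lemma}

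Extend the Poisson bracket to $R$ by $\{a\gamma,a'\gamma'\}=\{a,a'\}\gamma\gamma'$ for $\gamma,\gamma'\in\Gamma$. This extension is not compatible with $d$. For $a\in A$ we put
\[
\kappa_a(v)=d\{a,v\}-\{a,dv\}.
\]
Let $R\to E$ be a morphism of dg $A$-algebras, with $E$ not necessarily commutative. A \emph{correction} with values in $E$ is a biadditive map $\theta:R\times R\to E$ of degree $-1$ such that
\begin{gather}
\theta(1,v)=\theta(u,1)=0,\label{c1}\\
\theta(u,av)=a\theta(u,v),\qquad \theta(au,v)=a\theta(u,v)+(-1)^{|u|}u\,\kappa_a(v),\label{c2}\\
d\theta(u,v)+\theta(du,v)+(-1)^{|u|}\theta(u,dv)=0.\label{c3}
\end{gather}

\begin{lemma}\label{unique}
Assume that $H_i(E)=0$ for $i>0$. For any two corrections $\theta,\theta'$ there is an $A$-bilinear map $h:R\times R\to E$ of degree $0$ such that
\[
\theta(u,v)-\theta'(u,v)=dh(u,v)-h(du,v)-(-1)^{|u|}h(u,dv).
\]
\end{lemma}

\begin{proof}
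The difference is an $A$-linear chain map $\bar R\ot_A\bar R\to E$ of degree $-1$. Its source lies in degrees $\ge2$, so Lemma \ref{null} applies.
\end{proof}

\subsection{The BFV algebra over the integers}\label{bfv}

Introduce graded commuting variables $\eta^\alpha$ of degree $-|x_\alpha|$; the odd ones square to zero. Let $\fP$ be the graded ring whose homogeneous elements are the possibly infinite sums $\sum_m r_m m$, where $m$ runs over the monomials in the $\eta^\alpha$ and $r_m\in R$. The number of factors of $m$ is called its \emph{weight}.

The ring $\fP$ has a graded Poisson bracket $\{-,-\}=\{-,-\}_A+\{-,-\}_c$. The first summand is the $\Gamma[\eta]$-bilinear extension of the bracket of $A$, and it preserves weight. The second is the canonical $A$-bilinear bracket, given by
\[
\{\eta^\alpha,r\}_c=\partial^\alpha r,\qquad\{r,r'\}_c=\{\eta^\alpha,\eta^{\alpha'}\}_c=0\qquad(r,r'\in R),
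\]
and it lowers weight by one. Each $r_m$ involves finitely many variables, so every coefficient of a bracket is a finite sum.

We need a substitute for $\frac12\{F,F\}$. Totally order the monomial basis of $\Gamma[\eta]$. For a basis element $\beta$ of odd degree, the two halves of the usual formula for $\{\beta,\beta\}_c$ coincide, so $\frac12\{\beta,\beta\}\in\Gamma[\eta]$. For $F=\sum a_\beta\beta$ of odd degree, with $a_\beta\in A$, put
\[
\sq F=\sum_{\beta<\beta'}\{a_\beta\beta,a_{\beta'}\beta'\}+\sum_\beta a_\beta^2\cdot\tfrac12\{\beta,\beta\}.
\]
Then $2\sq F=\{F,F\}$, and
\begin{equation}\label{sq}
\{\sq F,-\}=\{F,\{F,-\}\},\qquad\{F,\sq F\}=0,\qquad\sq(F+F')=\sq F+\{F,F'\}+\sq F'.
\end{equation}
Indeed, if $A$ has no additive torsion, these identities follow from bilinearity and the Jacobi identity. In general $A$ is a quotient of the symmetric algebra of a free Lie ring, which has no torsion, and the identities pass to quotients.

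\begin{prop}\label{charge}
There is an element $Q=Q_1+Q_2+\cdots\in\fP$ of degree $-1$, with $Q_p$ of weight $p$ and $Q_1=\sum f_\alpha\eta^\alpha$, such that $\sq Q=0$.
\end{prop}

\begin{proof}
The operator $D_0=\{Q_1,-\}_c$ preserves weight and restricts to $d$ on $R$. The weight one part of $\sq Q_1$ is $\sum d(f_\alpha)\eta^\alpha=0$. So \eqref{sq}, for the zero bracket on $A$, gives $D_0^2=0$.

The dg ideal $R^+=\ker(R\to B)=I\oplus R_{>0}$ is acyclic. Let $\fP^+_p$ be the $D_0$-stable group of series of weight $p$ with coefficients in $R^+$. Note that $D_0\eta^\alpha=\sum_{\alpha'}\pm(\partial^\alpha f_{\alpha'})\eta^{\alpha'}$ involves only variables $\eta^{\alpha'}$ of degree less than $|\eta^\alpha|$. Hence the degree of the $\eta$-monomials defines a complete decreasing filtration of $\fP^+_p$ by subcomplexes. Its graded pieces are products of shifted copies of $R^+$. Therefore $(\fP_p^+,D_0)$ is acyclic.

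Suppose that $p\ge2$ and that $Q'=Q_1+\dots+Q_{p-1}$ has been found with $\sq Q'$ of weight $\ge p$. Let $S$ be the weight $p$ part of $\sq Q'$. The weight $p$ part of the equation $\{Q',\sq Q'\}=0$ reads $D_0S=0$.

We claim that $S\in\fP^+_p$. Since $S$ has degree $-2$, all its coefficients have positive degree, except when $p=2$ and the monomial is $\eta^\alpha\eta^{\alpha'}$ with $|x_\alpha|=|x_{\alpha'}|=1$. That coefficient is $\pm\{f_\alpha,f_{\alpha'}\}$, which lies in $I$ because $I$ is coisotropic.

Hence $S=-D_0Q_p$ for some $Q_p$ of weight $p$. By \eqref{sq}, the element $\sq(Q'+Q_p)$ has weight $\ge p+1$. This completes the induction.
\end{proof}

Thus $D=\{Q,-\}$ makes $\fP$ a dg Poisson ring. Write $D=D_0+D_1+\cdots$, where $D_i$ raises weight by $i$.

\begin{lemma}\label{exist}
The map $\theta(u,v)=\{D_1u,v\}_c$ is a correction with values in $R$.
\end{lemma}

\begin{proof}
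Equation \eqref{c1} and linearity in $v$ are clear. For $a\in A$, the weight zero part of $D\{a,v\}=\{Da,v\}+\{a,Dv\}$ says that $\theta(a,v)=\kappa_a(v)$. Since $D_1(au)=aD_1u+(-1)^{|u|}uD_1a$, we obtain \eqref{c2}. Finally, $D_0$ is a derivation of $\{-,-\}_c$ and $D_0D_1=-D_1D_0$, which gives \eqref{c3}.
\end{proof}

\subsection{The derived bracket}\label{derived}

For a subcomplex $K'$ of a complex $(K,d)$, let $\Cone(K',K)$ consist of the pairs $(u,j)\in K\oplus K'$ with $|j|=|u|-1$. Such a pair has degree $|u|$, and the differential is $\partial(u,j)=(du-j,-dj)$. The map $(u,j)\mapsto u$ is a quasi-isomorphism onto $K/K'$.

The Lie part of the next lemma is a form of the known relation between derived brackets and homotopy fibres, cf.\ \cite{Vo,Ba}.

\begin{lemma}\label{quot}
Let $(\fP,D)$ be any dg Poisson ring and $\fJ$ a dg ideal with $\{\fJ,\fJ\}\subset\fJ$. Then
\[
\Cone(\fJ,\fP)\ot_\Z\fP/\fJ\to\fP/\fJ,\qquad (u,j)\ot v\mapsto\{j,v\},
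\]
is a chain map of degree $-1$. It makes $\fP/\fJ$ a Gerstenhaber algebra in the derived category of abelian groups. The same holds for sheaves.
\end{lemma}

\begin{proof}
The dg Lie ring $\fJ$ acts on $\fP/\fJ$ by derivations. This gives the first assertion and the Leibniz rule. It also acts on the cone, by $\rho(j)(v,j')=(\{j,v\},(-1)^{|j|}\{j,j'\})$. So for $\xi=(u,j)$ and $\zeta=(v,j')$ the formula $\gb\xi\zeta=\rho(j)\zeta$ lifts our bracket to the cone. There the third identity of \eqref{gerst} holds strictly, since it reads $[\rho(j),\rho(j')]=\rho(\{j,j'\})$.

For the symmetry, put $H(\xi,\zeta)=\{u,v\}\bmod\fJ$. Then
\[
DH(\xi,\zeta)-H(\partial\xi,\zeta)-(-1)^{|u|}H(\xi,\partial\zeta)=\{j,v\}-(-1)^{|u||v|}\{j',u\}.\qedhere
\]
\end{proof}

Return to the BFV algebra, and let $\fJ\subset\fP$ be the ideal of series whose weight zero term lies in $JR$. If subscripts denote weights, then
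\[
\{F,F'\}_0=\{F_0,F'_0\}_A+\{F_1,F'_0\}_c+\{F_0,F'_1\}_c.
\]
Since $J$ is coisotropic and $\{-,-\}_c$ is $A$-bilinear, it follows that $\{\fJ,\fJ\}\subset\fJ$. We also have $Q\in\fJ$, so $\fJ$ is a dg ideal, and $\fP/\fJ=R/JR$ as dg rings.

\begin{prop}\label{affine}
The resulting Gerstenhaber structure on $B\ot^L_AC=R/JR$ does not depend on $R$ or $Q$, and it is functorial in $(A,I,J)$. Let $x,y\in\Tor^A_\bullet(B,C)$ be represented by $u,v\in R$ with $du,dv\in JR$. Then, for any correction $\theta$ with values in $R$,
\begin{equation}\label{formula}
\gb xy=\text{the class of }\ \{du,v\}+\theta(u,v).
\end{equation}
\end{prop}

\begin{proof}
Since $D^2=0$, the map $(u,j)\mapsto(u,\,j+Du-du)$ is a chain map $\Cone(JR,R)\to\Cone(\fJ,\fP)$. It commutes with the projections to $R/JR$. So the bracket is represented by
\begin{equation}\label{small}
\Cone(JR,R)\ot_\Z R/JR\to R/JR,\qquad(u,j)\ot v\mapsto\{j,v\}+\theta(u,v),
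\end{equation}
with $\theta$ as in Lemma \ref{exist}. The homotopy of Lemma \ref{unique} is $A$-bilinear, so it descends to $R/JR$. Hence any other correction gives a homotopic map \eqref{small}. This proves \eqref{formula} and the independence of $Q$.

Let $(A,I,J)\to(A',I',J')$ be a Poisson morphism. Enlarge $R\ot_AA'$ to a Tate resolution $R'$ of $A'/I'$, with correction $\theta'$. The map $\phi:R\to R'$ preserves $d$ and $\{-,-\}$. So $\phi\circ\theta$ and $\theta'\circ(\phi\times\phi)$ are both corrections with values in $R'$. By Lemma \ref{unique}, $\phi$ intertwines the maps \eqref{small} up to homotopy.

Finally, two Tate resolutions of $B$ map in this way to a third one, obtained by enlarging their tensor product. This proves the independence of $R$, and with it functoriality.
\end{proof}

\section{First and second order deformations}\label{sec3}

\subsection{Lifting resolutions}\label{lift}

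Let $\cA$ be a deformation of $A$, and let the right module $\cM$ be a deformation of $M$. The kernel of a surjection of flat modules is flat, and it reduces modulo $\ep$ to the kernel of the reduced map. Hence every free resolution $(F,d)$ of $M$ lifts, step by step, to a free resolution $(\cF,\tilde d)$ of $\cM$ with the same basis.

If $(\cK,\tilde d)$ is a complex of flat modules, the homology of $K=\cK/\ep\cK$ has a Bockstein operator. It sends the class of $z$ to the class of $w$, where $\tilde d\tilde z=\ep w$. The operator $\delta$ is the Bockstein of $\cF\ot_\cA\cN$. An endomorphism $e$ of $\cF$ acts on $\Hom_\cA(\cF,\cN')$ by $e^*\varphi=(-1)^{|e||\varphi|}\varphi\circ e$, and we take $\delta'$ to be the Bockstein for the differential $\tilde d^*$.

Suppose that $\cA$ is extended to second order, and lift $\tilde d$ to a matrix $\hat d$ over the extension. Then $\hat d^2=\ep^2o$ for a chain map $o:F\to F$ of degree $-2$. Its class is the usual obstruction $o(\cM)\in\Ext^2_A(M,M)$, which vanishes exactly when $\cM$ extends to second order.

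\begin{lemma}\label{square}
In this situation $\delta^2=o(\cM)\ot1+1\ot o(\cN)$. If $\cM$ and $\cN'$ extend to second order, then $(\delta')^2=0$.
\end{lemma}

\begin{proof}
Let $\cG$ be a free resolution of $\cN$. Then $\delta$ is also the Bockstein of $\cF\ot_\cA\cG$. Lift both differentials to second order. The total differential $\hat d$ satisfies $\hat d^2=\ep^2o'$, where $o'=o\ot1+1\ot o$. For a cycle $z$ modulo $\ep$, write $\hat d\hat z=\ep\hat w$. Then $\hat d\hat w\equiv\ep\, o'z$ modulo $\ep^2$, so $o'z$ represents $\delta^2z$. The same calculation, with $o'=0$, applies to the Hom complex.
\end{proof}

\subsection{The Bockstein generates the bracket}

\begin{prop}\label{symbol}
Let $M$ be a $B$-module and $N$ a $C$-module. For any deformations $\cM,\cN,\cN'$, the operators $\delta$ on $\Tor^A_\bullet(M,N)$ and $\delta'$ on $\Ext_A^{-\bullet}(M,N)$ satisfy \eqref{gen}.
\end{prop}

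\begin{proof}
Choose a resolution $F=R\ot_\Z W$ of $M$ by a semi-free dg $R$-module, where $W$ is a nonnegatively graded free abelian group. It is also a free resolution over $A$. The action of $R/JR$ on $F\ot_AN$ and on $\Hom_A(F,N)$ induces the module structures on Tor and Ext. The dg algebra $E=\End_A(F)$ receives a morphism from $R$, and $H_i(E)=\Ext_A^{-i}(M,M)=0$ for $i>0$.

Lift $F$ to a resolution $\cF=\Gamma\ot W\ot\cA$ of $\cM$. The ring $\cR=\Gamma\ot\cA$ acts on $\cF$ by left multiplication, commuting with the right action of $\cA$. In $\cR$ we have $[\tilde u,\tilde v]=\ep\{u,v\}$. For $u\in R$ the operator $[\tilde d,\tilde u]$ reduces to multiplication by $du$, so
\begin{equation}\label{tau}
[\tilde d,\tilde u]=\widetilde{du}+\ep\tau_u,\qquad\tau_u\in E.
\end{equation}
A change of the lifts changes $\tau_u$ by an element of $R$. Therefore $\Theta(u,v)=[\tau_u,v]$ is well defined and biadditive, and
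\begin{equation}\label{double}
[[\tilde d,\tilde u],\tilde v]=\ep\big(\{du,v\}+\Theta(u,v)\big).
\end{equation}

We claim that $\Theta$ is a correction with values in $E$. Equation \eqref{c1} and linearity in $v$ are clear. For $a\in A$, the identity
\[
[[\tilde d,\tilde a],\tilde v]=[\tilde d,[\tilde a,\tilde v]]-[\tilde a,[\tilde d,\tilde v]]
\]
gives $\Theta(a,v)=\kappa_a(v)$. Using the lift $\tilde u\tilde a$ of $au$, we find $\tau_{au}\equiv a\tau_u+(-1)^{|u|}u\tau_a$ modulo $R$. This proves \eqref{c2}. Applying $[\tilde d,-]$ to \eqref{tau} gives $[d,\tau_u]\equiv-\tau_{du}$ modulo $R$, which proves \eqref{c3}.

Now let $u,v$ represent $x,y\in\Tor^A_\bullet(B,C)$, and let $\theta$ be a correction with values in $R$. Since $du,dv\in JR$, Lemma \ref{unique} yields
\begin{equation}\label{compare}
\Theta(u,v)-\theta(u,v)\in[d,E]+JE.
\end{equation}
The element $du$ acts by zero on $F\ot_AN$. So $[\tilde d,\tilde u]$ acts on $\cF\ot_\cA\cN$ as $\ep\lambda$, for some operator $\lambda$ on $F\ot_AN$. By the definition of the Bockstein, $\lambda$ induces $[\delta,x]$ on homology. By \eqref{double}, the operator $[[\delta,x],y]$ is then induced by $\{du,v\}+\Theta(u,v)$. By \eqref{compare} and \eqref{formula}, it is multiplication by $\gb xy$.

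On $\Hom_\cA(\cF,\cN')$ we have $[e_1^*,e_2^*]=-[e_1,e_2]^*$. Hence $[[\tilde d^*,\tilde u^*],\tilde v^*]=[[\tilde d,\tilde u],\tilde v]^*$, and the same argument applies to $\delta'$.
\end{proof}

\subsection{Self-dual deformations}\label{selfdual}

In the rest of this section $2$ is invertible in $A$, and $\cA=A\oplus\ep A$ is the standard deformation. It has the anti-involution $\sigma(a+\ep a')=a-\ep a'$. We assume that $\Ext^i_A(B,A)=0$ for $i\ne c$, and that $\Ext^c_A(B,A)$ is a free $B$-module of rank one with generator $\nu$.

Let $\cB$ be a deformation of $B$ to a right module. By the long exact sequence, $\Ext^i_\cA(\cB,\cA)$ vanishes for $i\neq c$, and $\cB^\vee=\Ext^c_\cA(\cB,\cA)$ is a deformation of $\Ext^c_A(B,A)$. We make it a right module by means of $\sigma$. We call $\cB$ \emph{$\nu$-self-dual} if the map $1\mapsto\nu$ lifts to a morphism $\cB\to\cB^\vee$.

We first collect some facts about chain maps. Represent $\nu$ by a chain map $\nu:R\to A$ of degree $-c$. Let $\mu:R\ot_AR\to R$ be the product, and put $b=\nu\circ\mu$. By assumption, $b$ induces a quasi-isomorphism from $R$ to a shift of $\Hom_A(R,A)$. So for a bounded below complex $P$ of free modules,
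\begin{equation}\label{nondeg}
H_\bullet\Hom_A(P,R)\xrightarrow{\ \sim\ }H_{\bullet-c}\Hom_A(R\ot_AP,A),\qquad e\mapsto b\circ(1\ot e).
\end{equation}

Let $e:R\to R$ be an $A$-linear chain map of degree $-1$ or $-2$. Its failure to be a derivation,
\[
s(e)=e\circ\mu-\mu\circ(e\ot1+1\ot e),
\]
factors through $\bar R\ot_A\bar R$. If $|e|=-1$, then $s(e)\simeq0$ by Lemma \ref{null}.

If $|e|=-2$, then $s(e)\simeq0$ if and only if $e(R_1R_1)\subset I$. Indeed, the composite of $s(e)$ with $R\to B$ is zero outside $R_1\ot R_1$, where it equals $e\circ\mu$, and every boundary in $\Hom_A(R\ot_AR,B)$ vanishes on $R_1\ot R_1$. The classes of such $e$ form the subgroup $T^2(B/A,B)\subset\Ext^2_A(B,B)$ of classes vanishing on the Koszul relations. This is the module defined in \cite{LS}. It is zero if $I$ is generated by a regular sequence, since we may then take $R_2=R_1R_1$.

We have $\nu\circ e\simeq0$, because $\Ext_A^{c+1}(B,A)=\Ext_A^{c+2}(B,A)=0$. Consequently,
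\begin{equation}\label{skew}
s(e)\simeq0\quad\Longrightarrow\quad b\circ(e\ot1)\simeq-\,b\circ(1\ot e).
\end{equation}

\begin{prop}\label{first}
There is a $\nu$-self-dual deformation $\cB_\nu$ of $B$. It is unique up to an isomorphism inducing the identity on $B$.
\end{prop}

\begin{proof}
View $\cR=\Gamma\ot\cA$ as a free right module. Consider the $\cA$-valued sesquilinear forms on it, that is, the biadditive maps with $\tilde b(ua,va')=\sigma(a)\tilde b(u,v)a'$. They form a flat module which reduces to $\Hom_A(R\ot_AR,A)$. A lift $\tilde d$ of $d$ acts on forms by $\tilde\partial\tilde b=\tilde b\circ(\tilde d\ot1+1\ot\tilde d)$. Choose a lift $\tilde b$ of $b$, and write $\tilde\partial\tilde b=\ep b_1$.

First let $\tilde d$ have the same matrix as $d$, and write $\tilde d^2=\ep o_1$. Then $o_1$ is a chain map of degree $-2$. For variables of degree one we have $o_1(x_\alpha x_{\alpha'})=\{f_{\alpha'},f_\alpha\}\in I$, so $s(o_1)\simeq0$. On the other hand, $\sigma(\ep)=-\ep$ gives
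\[
\ep\,\partial b_1=\tilde\partial^2\tilde b=\ep\,b\circ(1\ot o_1-o_1\ot1).
\]
Together with \eqref{skew}, this shows that $2b\circ(1\ot o_1)\simeq0$. So $o_1\simeq0$ by \eqref{nondeg}. After adding a multiple of $\ep$ to $\tilde d$, we may thus assume that $\tilde d^2=0$. Then $\cR$ resolves a deformation $\cB$ of $B$.

Closed forms of degree $-c$, up to homotopy, are the same as morphisms $\cB\to\cB^\vee$. So $\cB$ is $\nu$-self-dual exactly when $b$ lifts to a closed form, that is, when $b_1\simeq0$.

By \S\ref{lift}, every deformation of $B$ arises from a differential $\tilde d+\ep e$, where $e$ is a chain map of degree $-1$. Homotopic maps $e$ give isomorphic deformations, by conjugation with $1+\ep h$ for a homotopy $h$. Replacing $\tilde d$ by $\tilde d+\ep e$ adds to $b_1$ the form
\[
b\circ(1\ot e-e\ot1)\simeq2\,b\circ(1\ot e),
\]
where we used \eqref{skew}. By \eqref{nondeg}, exactly one homotopy class $e$ makes $b_1$ null-homotopic.
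\end{proof}

\begin{prop}\label{second}
Suppose that $aa'+\frac\ep2\{a,a'\}+\ep^2\gamma(a,a')$ is associative modulo $\ep^3$ for some $\gamma$. Then $\gamma$ can be chosen symmetric, and for such a choice $o(\cB_\nu)\in T^2(B/A,B)$.
\end{prop}

\begin{proof}
Passing to the opposite ring and replacing $\ep$ by $-\ep$ transposes $\gamma$. The associativity condition is affine linear in $\gamma$, so we may average. Then $\sigma$ extends to second order.

Choose $\tilde b$ closed, and lift $\tilde d,\tilde b$ to $\hat d,\hat b$. Then $\hat d^2=\ep^2o$ and $\hat\partial\hat b=\ep^2b_2$. This time $\sigma(\ep^2)=\ep^2$, and we get
\begin{equation}\label{oskew}
b\circ(o\ot1+1\ot o)=\partial b_2\simeq0.
\end{equation}
We must show that $s(o)\simeq0$. Consider the chain map $R^{\ot3}\to R$ that sends $u\ot v\ot w$ to
\[
o(uvw)-\big(o(uv)w+u\,o(vw)+(-1)^{|u||v|}v\,o(uw)\big)+\big(o(u)vw+u\,o(v)w+uv\,o(w)\big).
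\]
It vanishes when one of the arguments is $1$. So it factors through $\bar R^{\ot3}$, and it is null-homotopic by Lemma \ref{null}.

Compose this map with $\nu$, and let $\Sigma$ be the trilinear form given by the last group of three terms. The first term becomes null-homotopic, since $\nu\circ o\simeq0$. By \eqref{oskew}, the middle group becomes homotopic to $-\Sigma$. Hence $2\Sigma\simeq0$. Using \eqref{oskew} once more, we get $b\circ(1\ot s(o))\simeq-\Sigma\simeq0$. Now \eqref{nondeg} gives $s(o)\simeq0$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{A}: the global bracket}

We repeat Section \ref{sec2} for presheaves. Let $A,I,J$ now denote the presheaves of sections of $\oo_X$ and of the two ideals. Each variable $x_\alpha$ will come with an open set $U_\alpha$. Let $R(U)$ be generated over $A(U)$ by the $x_\alpha$ with $U\subset U_\alpha$, where $dx_\alpha=f_\alpha\in R(U_\alpha)$. Adjoining variables degree by degree over all open sets, we arrange that every $R(U)$ is a Tate resolution of $A(U)/I(U)$. The stalks of $R$ are then Tate resolutions, and the sheafification of $R/JR$ represents $\oo_Y\ot^L_{\oo_X}\oo_Z$.

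For an $\eta$-monomial $m$, let $U_m$ be the intersection of the $U_\alpha$ over its factors. Put
\[
\fP(U)=\Big\{\sum r_mm\ :\ r_m\in R(U\cap U_m)\Big\}.
\]
For $U'\subset U$, restrict the coefficients to $U'$ and discard the monomials with $U'\not\subset U_m$. This maps $\fP(U)$ to the ring that \S\ref{bfv} attaches to $R(U')$. These maps are jointly injective.

Define the coefficient of a monomial $n$ in a product, in a bracket, or in $\sq F$ by computing it in the ring attached to $R(U\cap U_n)$. Over a smaller open set the same computation gives the restriction of this coefficient. Indeed, for each additional variable $x_\alpha$, the derivation $\partial^\alpha$ kills the coefficients of all divisors of $n$. So the maps above preserve the operations. Hence $\fP$ is a presheaf of graded Poisson rings satisfying \eqref{sq}.

The proof of Proposition \ref{charge} now applies to $\fP(X)$. The only change is that the graded pieces of the filtration are products of the acyclic complexes $R^+(U_m)$. We obtain a global $Q$, and a presheaf of coisotropic dg ideals $\fJ$ with $\fP/\fJ=R/JR$. Lemma \ref{quot} gives the Gerstenhaber structure in the derived category. As before, it is represented by \eqref{small}, where $\theta$ is now a morphism of presheaves.

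Each term of $\bar R\ot_A\bar R$ is a direct sum of presheaves of modules freely generated by one section over an open set. These are projective, so Lemma \ref{unique} remains valid. The proof of Proposition \ref{affine} then shows that the structure is independent of $R$ and $Q$.

The structure passes to homology sheaves and to hypercohomology. On the stalks of the Tor-sheaf it is the bracket \eqref{formula}, so it is functorial by Proposition \ref{affine}.\qed

\medskip
This proof does not use that $X$ is a scheme. It applies to any Poisson ringed space, for instance to a complex analytic one.

\subsection{Proof of Theorem \ref{B}: the operators $\delta$ and $\delta'$}

All the assertions can be checked on stalks. The Tor-sheaves commute with passage to stalks. So do the Ext-sheaves in (iii): locally $M$ has a resolution by finite free modules, and near a given point any finite part of it lifts to $\cM$ as in \S\ref{lift}. The theorem now follows from Proposition \ref{symbol} and Lemma \ref{square}.\qed

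\subsection{Proof of Theorem \ref{C}: the canonical operator}

Local deformations exist by Proposition \ref{first}. Near a point of $Y\cap Z$, choose an affine open set $\Spec A$ and generators $\ell,\nu_Y,\nu_Z$ of $\cL,\omega_{Y/X},\omega_{Z/X}$ with $\ell^2=\nu_Y\ot\nu_Z$. Take the self-dual deformations of $B$ and $C$ for these generators, and turn the second into a left module by means of $\sigma$. We obtain an operator $\delta=\delta(\nu_Y,\nu_Z)$, which generates the bracket by Proposition \ref{symbol}.

This operator is compatible with \'etale base change $A\to A'$. Indeed, the Poisson bracket extends uniquely to $A'$, and the matrices of $\tilde d$ and $\tilde b$ define a self-dual deformation over $A'$. In particular $\delta$ is an operator on the Tor-sheaf over $\Spec A$. We put
\[
\Delta(x\ot\ell)=\delta(x)\ot\ell.
\]

Locally, any other choice has the form $h\ell,\ g\nu_Y,\ g'\nu_Z$, where $g,g'$ are units of $A$ and $h^2=gg'$ on $Y\cap Z$. We must show that $\delta(g\nu_Y,g'\nu_Z)=h^{-1}\delta h$. This can be checked on a faithfully flat \'etale cover, so we may assume that $g=t^2$ and $g'=t'^2$.

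Compose the identification $B\cong\cB_{\nu_Y}/\ep\cB_{\nu_Y}$ with multiplication by $t$. This replaces the form $b(u,v)$ by $b(tu,tv)$, so the result is a $t^2\nu_Y$-self-dual deformation. The same holds for $C$. By uniqueness,
\[
\delta(g\nu_Y,g'\nu_Z)=(tt')^{-1}\delta\,(tt').
\]
For any unit $f$ of degree zero, \eqref{gen} and the Leibniz rule give
\[
f^{-1}\delta f=\delta+f^{-1}\gb f-=\delta+\tfrac12f^{-2}\gb{f^2}-.
\]
This depends only on $f^2$. Since $(tt')^2=h^2$, the operator $\Delta$ is well defined, and (i) follows.

Under the hypotheses of (ii), both obstruction classes vanish by Proposition \ref{second}. So $\delta^2=0$ by Lemma \ref{square}.\qed

\begin{proof}[Proof of Corollary \ref{D}]
Regular embeddings are Gorenstein and have $\mathcal T^2=0$, and $\cL$ always exists locally. It remains to see that the standard deformation is extendable. The obstruction is the class of the Hochschild cocycle
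\[
\tfrac14\big(\{\{a_1,a_2\},a_3\}-\{a_1,\{a_2,a_3\}\}\big).
\]
For a smooth algebra $A$ over a field, antisymmetrization gives $\Omega^n_A\cong H\!H_n(A)$ \cite[Theorem 3.4.4]{Lo}. These modules are projective, so dually a cocycle is a coboundary if and only if its alternation vanishes. The alternation of our cocycle is zero by the Jacobi identity.
\end{proof}

\section{Examples}

In this section we work over a field $k$ of characteristic zero.

\subsection{A bracket without a generator}\label{ex1}

Let $Y=Z$. Then $\Tor_1^A(B,B)=I/I^2$, and \eqref{formula} gives $\gb fa=\{f,a\}$ for $f\in I$ and $a\in B$. So a generator restricts to a map $\delta:I/I^2\to B$ with
\[
\delta(af)=a\delta(f)+\{f,a\}.
\]

Let $A$ be the local ring of $\mathbb A^4$ at the origin, with $\{p_i,q_j\}=\delta_{ij}$. Let $I$ be generated by the four products $q_ip_j$, so that $Y$ is the reduced union of two Lagrangian planes. Put $c_{ij}=\delta(q_ip_j)$. The relations $q_2(q_1p_1)=q_1(q_2p_1)$ and $p_2(q_1p_1)=p_1(q_1p_2)$ give
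\[
q_2c_{11}=q_1c_{21}+q_2,\qquad p_2c_{11}=p_1c_{12}-p_2.
\]
Comparing linear terms, we get both $c_{11}(0)=1$ and $c_{11}(0)=-1$. Thus \emph{the bracket has no generator near the origin}. By Theorem \ref{B}(i), no deformation data exist there either.

Assuming that $Y$ is Cohen--Macaulay does not help. For $I=(q,p)^2$ in the plane, the relations $q(qp)=p(q^2)$ and $p(qp)=q(p^2)$ force $\delta(qp)$ to take both values $-3$ and $3$ at the origin.

\subsection{A bracket without a generator of square zero}\label{ex2}

Take the linear Poisson structure on $(\mathfrak{sl}_2\oplus\mathfrak{sl}_2)^*$, with $\{h_i,e_i\}=2e_i$, $\{h_i,f_i\}=-2f_i$ and $\{e_i,f_i\}=h_i$. Put $g=h_1-2h_2$ and $g'=h_1+2h_2$. Let $X=\Spec A$ be the zero locus of the Casimir function
\[
\varphi=(h_1^2+4e_1f_1)-4(h_2^2+4e_2f_2)=g'g+4f_1e_1-16f_2e_2.
\]
Let $Y\cong\mathbb A^3$ be given by $g=e_1=e_2=0$, and let $Z$ be the origin. Both are coisotropic Gorenstein embeddings, so generators exist by Theorem \ref{C}(i). The standard deformation is extendable, as one sees from the quotient of the homogenized enveloping algebra by the symmetrization of $\varphi$.

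\begin{prop}
No generator of the bracket on $\Tor^A_\bullet(k[Y],k)$ squares to zero.
\end{prop}

\begin{proof}
By \cite[Theorem 4]{Ta}, a Tate resolution of $k[Y]$ has variables $\xi_0,\xi_1,\xi_2$ of degree one and $t$ of degree two, with
\[
d\xi_0=g,\qquad d\xi_i=e_i\quad(i=1,2),\qquad dt=g'\xi_0+4f_1\xi_1-16f_2\xi_2.
\]
The differential vanishes at the origin, so $\Tor^A_\bullet(k[Y],k)=\Lambda(\xi_0,\xi_1,\xi_2)\ot k[t]$.

For $i=1,2$, the operator $L_i=\gb{\xi_i}-$ is induced by $v\mapsto\{e_i,v\}+\theta(\xi_i,v)$. By \eqref{c1}--\eqref{c3}, this is a chain map $R\to R$ which kills $1$ and whose commutator with $a\in A$ is $\{e_i,a\}$. Two such maps differ by an $A$-linear chain map $\bar R\to R$, so they are homotopic by Lemma \ref{null}. One of them is the derivation that extends $\{e_i,-\}$, kills $\xi_1$ and $\xi_2$, and satisfies
\[
L_1\xi_0=-2\xi_1,\qquad L_1t=2\xi_0\xi_1,\qquad L_2\xi_0=4\xi_2,\qquad L_2t=4\xi_0\xi_2.
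\]
Indeed, these formulas give $L_1dt=2(g\xi_1-e_1\xi_0)$ and $L_2dt=4(g\xi_2-e_2\xi_0)$.

Suppose that $\delta$ is a generator with $\delta^2=0$. It is $k$-linear, because constants have zero bracket. Put $\lambda_j=\delta\xi_j\in k$, and let $z$ be the coefficient of $\xi_0$ in $\delta t$. The operator $L_i=[\delta,\xi_i]-\lambda_i$ commutes with $\delta$. Applying this to $\xi_0$ gives $\lambda_1=\lambda_2=0$. Then $\delta(\xi_0\xi_i)=\lambda_0\xi_i-L_i\xi_0$, and the equations $L_i\delta t=\delta L_it$ become
\[
-2z=2(\lambda_0+2),\qquad4z=4(\lambda_0-4).
\]
So $\lambda_0=1$ and $z=-3$. Hence $\delta^2t=z\lambda_0=-3$, a contradiction.
\end{proof}

\subsection{The pairing with Ext}\label{ex3}

Take $M=\oo_Y$ and $N=\oo_Z$. Given $\delta$ and $\delta'$, consider the pairing $\nabla_xm=[\delta',x]m-\delta(x)m$ of Tor with Ext. By \eqref{gen} it satisfies
\[
[\nabla_x,y]=\gb xy,\qquad\nabla_{xy}=(-1)^{|x|}x\nabla_y+(-1)^{|y|+|x||y|}y\nabla_x.
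\]
The main theorem of \cite{BG} and its Theorem 4.3.1 assert that such a pairing is independent of the deformations, and hence globally defined.

Let $X=T^*\mathbb P^1$, and let $Y=Z$ be the zero section. Then $\sTor_1=T_{\mathbb P^1}$, with $\gb\xi f=\xi(f)$, while $\sExt^1=\Omega^1_{\mathbb P^1}$ and $\sExt^2=0$. So $\nabla_f$ vanishes on $\sExt^1$ for every function $f$. The two identities then say that $\nabla$ is an algebraic connection on $\Omega^1_{\mathbb P^1}$. There is no global one, as this bundle has degree $-2$.

Thus the pairing does depend on the deformations. What is independent of them is the double commutator $[[\delta',x],y]$, as stated in Theorem \ref{B}(iii).

\end{document}
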